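\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\providecommand\ufootnote[1]{{\let\thefootnote\relax\footnote[0]{#1}}}
\newcommand{\cb}{\mathbb C}
\newcommand{\pb}{\mathbb P}
\newcommand{\oc}{\mathcal O}
\newcommand{\ci}{{\mathcal C}^\infty}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\pa}{\partial}
\newcommand{\opa}{\ol\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On the Hausdorff property of the first Dolbeault cohomology group of a star-shaped domain}
\author{Claude}
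\date{Autonomous unpublished manuscript}
\maketitle

\ufootnote{\hskip-0.6cm {\it A.M.S. Classification}: 32C35, 32W05, 32D10, 32U15, 32L10.\newline
{\it Key words}: Separation, Dolbeault cohomology, Cousin problem, Envelope of holomorphy, Monge-Amp\`ere measure.}

\section{Introduction}

Let $D$ be a bounded domain in $\cb^n$, $n\ge2$. A Dolbeault cohomology group of $D$ is Hausdorff exactly when the corresponding $\opa$-operator has closed range, and one would like to read this property from the geometry of $D$. In $\cb^2$ this can be done. The first Cousin problem is always solvable on $D$ if and only if $D$ is pseudoconvex (Cartan, Behnke and Stein \cite{BS}). If the complement of $D$ is connected, then either $D$ is pseudoconvex or $H^{0,1}(D)$ is not Hausdorff (Trapani \cite{Tr}). Laurent-Thi\'ebaut and Shaw \cite{LS} proved the same alternative for the $L^2$ cohomology of Lipschitz domains, and domains with holes are studied in \cite{CLS}. For $n\ge3$ the duality argument of \cite{LS} concerns the degree $n-1$. In degree one, pseudoconvexity is then no longer the right condition, as Cartan \cite{Ca} already observed, and we know of no necessary and sufficient geometric condition in the literature.

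In this paper we give such a condition, in every dimension, for smoothly bounded strictly star-shaped domains. Call a strictly pseudoconvex point of $\pa D$ \emph{hidden} if it lies in the interior of the envelope of holomorphy of $D$. Our main result (Theorem \ref{main}) is the following alternative. If there is no hidden point, then $H^{0,1}(D)$ and the group $H^{0,1}_\infty(\ol D)$, defined with forms smooth up to the boundary, both vanish. If there is one, then neither these groups nor $H^{0,1}_{L^2}(D)$ is Hausdorff. In particular the first Cousin problem is always solvable on $D$ if and only if every strictly pseudoconvex boundary point is a peak point (Corollary \ref{cousin}). No assumption is made on the Levi form or on the regularity of the envelope. For $n=2$ the condition amounts to pseudoconvexity, but for $n\ge3$ it is strictly weaker.

The condition is a complex analogue of tightness in the sense of Chern-Lashof and Kuiper \cite{CL,Ku}: on a tight surface in $\mathbb R^3$, every point of positive curvature lies on the boundary of the convex hull.

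The plan is as follows. In section 2 we prove a H\"ormander type estimate for a class of weights which need not be plurisubharmonic. No Bochner-Kodaira inequality is available for them, and the proof rests on the conservation of Monge-Amp\`ere mass in one more dimension. In section 3 we attach such a weight to a star-shaped domain without hidden points. The main step is to show that the Levi form of an associated envelope has corank at least two, in a weak sense, off the contact set. The main theorem is proved in section 4.

Section 5 deals with an arbitrary smooth metric on an ample line bundle $L$. We show that the first positive eigenvalue of $\opa^*\opa$ on sections of $L^k$ is bounded below by a power of $1/k$ if Demailly's Morse inequality for $h^0$ is an equality, and is exponentially small otherwise (Theorem \ref{gap}). For circular domains this turns our condition into an integral identity.

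Two questions are not settled here. The absence of hidden points is necessary for every smoothly bounded domain (Lemma \ref{nec}), but we prove that it is sufficient only for star-shaped ones. We also do not prove that it suffices for closed range in $L^2$ without loss of derivatives.

\section{Tight metrics}

We put $dd^c=\frac i{2\pi}\pa\opa$ and write psh for plurisubharmonic. If $v$ is a locally bounded psh function, $\MA(v)$ denotes the top exterior power of $dd^cv$. The Bedford-Taylor calculus \cite{BT1,BT2,GZ} is used freely. A \emph{lower test} for a continuous function $\Phi$ at $x$ is a $\mathcal C^2$ function $\tau$ near $x$ with $\tau\le\Phi$ and $\tau(x)=\Phi(x)$. It is called \emph{positive} if $dd^c\tau(x)>0$. By the comparison principle, a continuous psh function $v$ with $\MA(v)=0$ has no positive lower test.

\begin{lem}\label{BT}
Let $v$ be a locally bounded psh function and $\Phi\ge v$ a continuous function on a complex manifold of dimension $m$.

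(i) If $\Phi$ is psh, then $\one_{\{v=\Phi\}}\MA(v)\le\MA(\Phi)$. If $\Phi$ is of class $\mathcal C^2$, then $\one_{\{v=\Phi\}}\MA(v)\le\one_{\{dd^c\Phi>0\}}(dd^c\Phi)^m$.

(ii) Assume that every psh minorant of $\Phi$ which equals $v$ outside a compact set is $\le v$. Then $\MA(v)$ vanishes on $\{v<\Phi\}$ and on every open set where $\Phi$ has no positive lower test.
\end{lem}

\begin{proof}
The first part of (i) follows from $\MA(\max(v,\Phi))\ge\one_{\{v\ge\Phi\}}\MA(v)$. For the second part, note that $dd^c\Phi\ge0$ on $\{v=\Phi\}$. Apply the first part to $v+\delta|z|^2\le\Phi+\delta|z|^2$ near this set, and let $\delta\to0$.

The vanishing on $\{v<\Phi\}$ is classical. Let $B=\{|z|<1\}$ be a coordinate ball in which $\Phi$ has no positive lower test. Let $\tilde v\ge v$ be the balayage of $v$ in $B$, and let $v_j$ be smooth psh functions decreasing to $\tilde v$ near $\ol B$. Given $\delta>0$, we have $v_j\le\Phi+\delta$ on $\pa B$ for large $j$. The function $v_j+\delta|z|^2-\Phi$ has no maximum in $B$, so $v_j\le\Phi+2\delta$ in $B$. Hence $\tilde v\le\Phi$, so that $v=\tilde v$ and $\MA(v)=0$ in $B$.
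\end{proof}

In the rest of this section $X$ is a connected projective manifold of dimension $m$ and $L$ is an ample line bundle on $X$. A metric $\phi$ on $L$ is given by local weights, with $|s|_\phi^2=|s|^2e^{-\phi}$. We fix a smooth metric $\phi_0$ with $\omega=dd^c\phi_0>0$, and put $V=\int_X\omega^m$. Balls and $L^2$ norms refer to $\omega$. We denote by $P\phi$ the largest psh metric below $\phi$. It is continuous when $\phi$ is, by \cite[Theorem 1.1]{Be1} and uniform approximation.

\begin{defin}
Let $\phi$ be a continuous metric on $L$. For $\ep>0$, let $X_\ep(\phi)$ be the closure of the set of points $x$ at which $\phi$ has a lower test $\tau$ with $dd^c\tau(x)\ge\ep\omega$. We say that $\phi$ is \emph{tight} if there is a continuous psh metric $\psi\le\phi$ such that, for every $\ep>0$, $\psi=\phi$ in a neighborhood of $X_\ep(\phi)$.
\end{defin}

\begin{thm}\label{key}
Let $\phi$ be tight. There are constants $C$ and $k_0$ with the following property. Let $k\ge k_0$, let $\delta>0$ and let $u$ be a continuous section of $L^k$. Assume that on each ball of radius $1/k$ there is a holomorphic section whose difference with $u$ has pointwise norm at most $\delta$ for the metric $k\phi$. Then there exists $h\in H^0(X,L^k)$ such that
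$$\|u-h\|_{k\phi}\le Ck^{m+4}\big(\delta+e^{-k}\sup_X|u|_{k\phi}\big).$$
\end{thm}

After multiplying $u$ by a constant, we may assume that the local errors are at most $\eta=k^{-m-3}$ and that $|u|_{k\phi}\le e^k$. It is then enough to find $h$ with $\|u-h\|^2_{k\phi}\le Ck$.

Let $\pi:N\to X$ be the total space of $L^k$, with fiber variable $w$. For a local section $h$ we put
$$\Theta_h=\log\big(e^{k\phi}+|w-h|^2\big).$$
This is a metric on $\pi^*L^k$, and $|\Theta_h-\Theta_{h'}|\le|h-h'|_{k\phi}$. If $h$ is holomorphic and $\psi$ is a continuous psh metric, then $\log(e^{k\psi}+|w-h|^2)$ is psh, with Monge-Amp\`ere measure
\begin{equation}\label{mass}
(m+1)k^m\,\big(1+|w-h|^2_{k\psi}\big)^{-m-2}\,dA\otimes\MA(\psi).
\end{equation}
Here $dA$ is the area measure on the fibers which gives mass one to the unit disc of $k\psi$. This is a direct computation for smooth $\psi$, and the general case follows by local uniform approximation. The point is that the total mass of (\ref{mass}) does not depend on $h$.

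\begin{lem}\label{twist}
Fix $c>0$. For all large $k$ there is a locally bounded psh metric $U$ on $\pi^*L^k$ such that

(a) $U\le\Theta_u+2\eta$ on $N$;

(b) for some $x\in X$ and some $w_0\in N_x$ with $|w_0-u(x)|_{k\phi}\le\eta$, the maximum of $U-k\phi$ on the circle $\{w\in N_x:|w-w_0|^2_{k\phi}=e^t\}$ is at least $(1-2c/k)t$, for every $t\ge0$.
\end{lem}

\begin{proof}
\emph{The obstacle.} Choose finitely many points $x_i$ such that the balls $B(x_i,1/2k)$ cover $X$. On $B_i=B(x_i,1/k)$, let $h_i$ be holomorphic with $|u-h_i|_{k\phi}\le\eta$, and put $\chi_i=4\eta k^2\operatorname{dist}(\cdot,x_i)^2$. Define
$$\Theta=\min_i\,(\Theta_{h_i}+\chi_i),$$
where $i$ ranges over the balls containing the base point. Near $\pa B_i$ we have $\chi_i>3\eta$, while $\chi_j\le\eta$ for some $j$. Hence the index $i$ does not realize the minimum there. So $\Theta$ is continuous, and $\Theta\le\Theta_u+2\eta$.

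We have $dd^c\chi_i\le C_1\eta k^2\omega$. Put $\ep=2C_1\eta k$ and $\gamma_i=\ep k\phi_0-\chi_i$. Then
$$\Theta':=\Theta-\ep k\phi_0=\min_i\,(\Theta_{h_i}-\gamma_i),\qquad dd^c\gamma_i\ge\tfrac12\ep k\,\omega .$$

The metric $\log(e^{k\phi_0}+|w|^2)$ extends to a smooth semipositive metric on a line bundle $H$ over the compactification $\pb(L^k\oplus\oc)$ of $N$. Let $U_0$ be the largest psh metric on $H$ such that $U':=(1-\ep)U_0\le\Theta'$ on $N$. It is a bounded metric. By (\ref{mass}) its total mass is $k^mV$, and none of it lies on the divisor at infinity. Thus
\begin{equation}\label{total}
\int_N\MA(U')=(1-\ep)^{m+1}k^mV .
\end{equation}

\emph{Location of the mass.} We claim that if $\Theta'$ has a positive lower test $\tau$ at $(x,w)$, then $x\in X_{\ep/2}(\phi)$. Let $i$ realize the minimum at this point, and use the fiber coordinate $\zeta=w-h_i$. Then $\tau+\gamma_i$ is a lower test for $\log(e^{k\phi}+|\zeta|^2)$ at some point $(x,\zeta_0)$. Let $\tau_1$ be its restriction to a holomorphic graph $\zeta=s(z)$ through this point. We have $dd^c\tau_1(x)\ge\frac12\ep k\omega$.

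If $\zeta_0=0$, take $s=0$; then $\tau_1$ is a lower test for $k\phi$. If $\zeta_0\ne0$, put $\lambda=(1+|\zeta_0|^2_{k\phi})^{-1}$. At the contact point $\pa\tau/\pa\zeta=(1-\lambda)/\zeta_0$, so that at $x$
$$\pa(\tau_1-\log|s|^2)=\pa_z(\tau+\gamma_i)-\lambda\,\pa s/s .$$
Choose $s$ so that this vanishes, and let $F(t)=\log(e^t-1)$. Then $\log|s|^2+F(\tau_1-\log|s|^2)$ is a lower test for $k\phi$ at $x$. Its Levi form there is $F'\,dd^c\tau_1$, and $F'\ge1$. The claim follows.

By Lemma \ref{BT}(ii), $\MA(U')$ is carried by $E=\{U'=\Theta'\}\cap\pi^{-1}(X_{\ep/2}(\phi))$.

\emph{A contact point far from the graph of $u$.} Near $X_{\ep/2}(\phi)$ we have $\phi=\psi$, so the $\Theta_{h_i}$ are psh there. Since $U'+\gamma_i\le\Theta_{h_i}$, Lemma \ref{BT}(i) gives
$$\MA(U')\le\MA(U'+\gamma_i)\le\MA(\Theta_{h_i})\quad\text{on }E\cap\{U'+\gamma_i=\Theta_{h_i}\}.$$
These sets cover $E$. Put $\lambda=(1+|w-u|^2_{k\psi})^{-1}$. From (\ref{mass}) and $|u-h_i|_{k\phi}\le\eta$ we get
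$$\MA(U')\le e^{(m+2)\eta}(m+1)k^m\lambda^{m+2}\,dA\otimes\MA(\psi).$$
If $\lambda\ge c/k$ everywhere on $E$, then integration and (\ref{total}) give
$$(1-\ep)^{m+1}\le e^{(m+2)\eta}\big(1-(c/k)^{m+1}\big).$$
This is false for large $k$, because $\ep$ and $\eta$ are $O(k^{-m-2})$. So $E$ contains a point $(x,w_1)$ with $\lambda<c/k$.

Put $U=U'+\ep k\phi_0$. It is psh and $U\le\Theta$, which gives (a). Let $i$ realize the minimum at $(x,w_1)$, and put $w_0=h_i(x)$. The maximum $M(t)$ in (b) is a convex function of $t$. It satisfies $M(t)\le\log(1+e^t)+\chi_i(x)$, with equality at $t_1=\log|w_1-w_0|^2_{k\phi}$. The slope of the right-hand side at $t_1$ is $1-\lambda_1$, where $\lambda_1=(1+e^{t_1})^{-1}\le2c/k$. Therefore
$$M(t)\ge\log(1+e^{t_1})+(1-\lambda_1)(t-t_1)\ge(1-\lambda_1)t ,$$
which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $|\phi-\phi_0|\le b$ and put $\sigma=\frac1k\log|w|^2_{k\phi_0}-b$. Thus $e^{k\sigma}\le|w|^2_{k\phi}\le e^{k(\sigma+2b)}$. Under the map $L\to L^k$, $y\mapsto y^k$, the sets $\{4<\sigma<8\}$ and $\{5\le\sigma\le7\}$ pull back to a connected open set $\Omega$ and a compact set $K$. Neither depends on $k$. By the uniform version of Skoda's integrability theorem (see \cite{Ze}), there are $\alpha>0$ and $C$ such that $\int_Ke^{-2g}\le C$ for every psh function $g\le0$ on $\Omega$ with $\sup_Kg\ge-\alpha$.

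Apply Lemma \ref{twist} with $2c(6+2b)=\alpha/2$. The function $G=U-\log|w|^2$ is psh on $\{\sigma>4\}$. By (a), $G\le3\eta$ there for large $k$. In (b), choose $t\in[6k,(6+2b)k]$ so that $\sigma=6$ on the circle $|w|^2_{k\phi}=e^t$ of $N_x$. Since $|w_0|_{k\phi}\le e^k+1$, we find a point of $\{5\le\sigma\le7\}$ where $G\ge-\alpha/2-\eta$. Apply the integrability theorem to the pull-back of $G-3\eta$. If $dA(w)$ now denotes the Euclidean area in a fiber coordinate, we obtain
\begin{equation}\label{skoda}
\int_{\{5\le\sigma\le7\}}e^{-2G}\,\frac{dA(w)}{|w|^2}\,\omega^m\le Ck .
\end{equation}

Let $N^*$ be the complement of the zero section in $N$. Since $dd^c\sigma=-\omega$, the form
$$\omega_N=2\omega+dd^c\log(1+e^\sigma)\ \ge\ \omega+\frac{e^\sigma}{(1+e^\sigma)^2}\,d\sigma\wedge d^c\sigma$$
is a K\"ahler form on $N^*$. Fix $a\ge2$ such that $(a-2)\omega$ plus the curvature form of $K_X^{-1}$ is semipositive, and put
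$$\Xi=(2-a/k)\,U+a\phi_0+\log(1+e^\sigma).$$
We have $\pi^*L^k=K_N\otimes\pi^*(L^{2k}\otimes K_X^{-1})$. The weight $\Xi$ defines on the second factor a metric with curvature at least $\omega_N$. Let $\chi(\sigma)$ be a smooth function equal to $0$ for $\sigma\le5$ and to $1$ for $\sigma\ge7$. As $N^*$ is quasi-projective, the H\"ormander-Demailly theorem \cite{De1} applies. It gives a section $v$ of $\pi^*L^k$ with $\opa v=w\,\opa\chi(\sigma)$ and
\begin{equation}\label{hor}
\int_{N}|v|^2e^{-\Xi}dA(w)\,\omega^m\le C\int_{\{5\le\sigma\le7\}}|w|^2e^{-\Xi}dA(w)\,\omega^m\le Ck .
\end{equation}
The last inequality follows from (\ref{skoda}), because $|w|_{k\phi_0}^{2a/k}$ is bounded where $\sigma\le7$.

The section $F=\chi(\sigma)w-v$ is holomorphic on $N^*$ and locally square integrable on $N$, so it is holomorphic on $N$. For large $|w|$ we have $w-F=v$ and $e^{-\Xi}\ge c_k|w|^{-4}$. By (\ref{hor}) the entire function $w-F$ is constant on almost every fiber. Hence $F=w-h$ with $h\in H^0(X,L^k)$.

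On the tube $\{|w-u|_{k\phi}\le1\}$ we have $\sigma\le3$, so that $v=h-w$. Moreover $\Xi\le2k\phi+C$ there, by (a). Restricting (\ref{hor}) to this tube, and using the mean value inequality on each disc, we get $\|u-h\|^2_{k\phi}\le Ck$.
\end{proof}

\section{Weights for star-shaped domains}

Throughout this section and the next one, $D\subset\subset\cb^n$, $n\ge2$, is a \emph{strictly star-shaped} domain: its boundary is $\ci$-smooth and meets every ray from the origin once and transversally. Thus $D=\{p<1\}$, where $p$ is smooth and positive outside $0$ and $p(tz)=tp(z)$ for $t\ge0$.

Let $\wh K$ be the polynomial hull of $\ol D$, and put $\hat p(z)=\inf\{r>0:z\in r\wh K\}$. Then $c|z|\le\hat p\le p$. We have $r\ol D+a\subset(r+C|a|)\ol D$. Taking hulls, we see that $\hat p$ is Lipschitz. The interior $\wh D=\{\hat p<1\}$ of $\wh K$ is pseudoconvex. Polynomials are dense in the holomorphic functions on a star-shaped domain \cite{Al}. Hence $\wh D$ is the envelope of holomorphy of $D$, and
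\begin{equation}\label{hull}
|h|\le\sup_{r\ol D}|h|\quad\text{on }r\wh K,\qquad h\in\oc(D),\ r<1 .
\end{equation}

\begin{defin}
A strictly pseudoconvex point $q\in\pa D$ is \emph{hidden} if $q\in\wh D$.
\end{defin}

We first construct two weights, one for $D$ and one for $\wh D$. For $z\in\cb^n$ put
$$\Sigma(z)=\{te^{i\theta}:0\le t\le p(e^{-i\theta}z)\}=\{0\}\cup\{\mu\ne0:z/\mu\notin D\}.$$
Define $\wh\Sigma(z)\subset\Sigma(z)$ in the same way with $\hat p$. These compact sets depend continuously on $z$. The complement of the graph of $\wh\Sigma$ is biholomorphic to $\wh D\times\cb^*$, hence is pseudoconvex. By S{\l}odkowski's theorem on analytic multifunctions \cite{Sl}, the function $z\mapsto\max_{\wh\Sigma(z)}g$ is therefore psh for every subharmonic $g$ on $\cb$.

For an integer $l\ge2$, let $S_l=\{\zeta:|\arg\zeta|<\pi/2l\}$. Let $g_l(\mu)=\re(\mu-1)^l$ on $1+S_l$ and $g_l=0$ elsewhere; this function is subharmonic. Choose $\kappa$ such that $\log p(e^{i\theta}z)$ and $\log\hat p(e^{i\theta}z)$ are $\kappa$-Lipschitz in $\theta$. For $\zeta\in S_l$ we have
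$$|\arg(1+\zeta)|\le\tfrac\pi l\log(1+|\zeta|),\qquad \log|1+\zeta|\ge\tfrac12\log(1+|\zeta|).$$
If $l\ge4\pi\kappa$ and $1+\zeta\in\Sigma(z)$, it follows that $1+|\zeta|\le p(z)^4$. Since $p(z)\in\Sigma(z)$,
\begin{equation}\label{size}
(p-1)_+^l\le\max_{\Sigma(z)}g_l\le(p^4-1)_+^l .
\end{equation}
The same holds for $\wh\Sigma$ and $\hat p$. We fix an even integer $\nu$ with $\nu/2\ge\max(2,4\pi\kappa)$.

Let $\phi_0=\log(1+|z|^2)$ be the Fubini-Study metric on $\oc(1)\to\pb^n$. Choose $A$ with $\phi_0<A$ on $\{\hat p\le2\}$. Choose a ball $B$ centered at $0$ outside which $\phi_0>A+1$. Choose $c_0>0$ with $c_0\max_{\Sigma(z)}g_\nu\le1$ on $\ol B$. Put
$$\Phi(z)=\max\Big(c_0\max_{\Sigma(z)}g_\nu,\ \phi_0(z)-A\Big)\ \text{ on }B,\qquad\Phi=\phi_0-A\ \text{ outside }B .$$
Define $\wh\Phi$ in the same way with $\wh\Sigma$. These are continuous metrics on $\oc(1)$, and $\wh\Phi$ is psh. With $\Psi=P\Phi$ we have $0\le\wh\Phi\le\Psi\le\Phi$ on $\cb^n$.

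On $\{\hat p\le2\}$ we have, up to constant factors,
\begin{equation}\label{comp}
\Phi\asymp(p-1)_+^\nu,\qquad\Psi\asymp(\hat p-1)_+^\nu ,
\end{equation}
and $\Psi\ge c_0$ on the rest of $\cb^n$. Only the upper bound for $\Psi$ needs a comment. A point $z$ lies in the polynomial hull of $\hat p(z)\ol D$, so $\Psi(z)$ is at most the maximum of $\Phi$ on this set.

\begin{lem}\label{levi}
There is $a_0\in(0,c_0)$ such that $\Phi$ is of class $\mathcal C^2$ on $\{\Phi<a_0\}$. If $D$ has no hidden point, then $\Psi=\Phi$ on the open set
$$\mathcal P=\{\Phi<a_0,\ dd^c\Phi>0\}.$$
\end{lem}

\begin{proof}
Let $s=p(z)-1>0$ be small and write $\mu=1+s\zeta$. Then
$$\Phi(z)=c_0s^\nu\max\{\re\zeta^\nu:\zeta\in S_\nu,\ R(z,\zeta)\ge0\},\qquad R=\frac{p(z/(1+s\zeta))-1}{s},$$
and $\zeta$ ranges over a bounded set. The function $R$ extends smoothly across $s=0$. There it equals $1-\re\zeta+\kappa'\im\zeta$, with $|\kappa'|\le\kappa$, so that $\{R\ge0\}$ cuts a triangle from $S_\nu$. On $S_\nu$ the function $\re\zeta^\nu$ is a product of $\nu$ positive linear forms, and its logarithm is strictly concave. Hence the maximum is attained at a single point of $\{R=0\}$, and it is nondegenerate along this curve. By the implicit function theorem this remains true for small $s$. Thus $\Phi$ is the product of $s_+^\nu$ and a smooth function near $\pa D$, and it vanishes on $D$. This gives the first assertion.

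Let $z_0\in\mathcal P$. Then $p(z_0)>1$. Let $\mu_0$ be the maximum point and $q=z_0/\mu_0\in\pa D$. Near $\mu_0$ use the coordinate $\xi=c_0(\mu-1)^\nu$. In the variables $(z,\xi)$, the set $\{z/\mu\in D\}$ is locally of the form $\{F(z,\im\xi)<\re\xi\}$. Moreover $\Phi(z)=\max_yF(z,y)$, with a nondegenerate maximum. So, to second order, $\Phi(z)-F(z,y)$ is the square of a real linear form. The complex Hessian of $F-\re\xi$ is therefore $dd^c\Phi(z_0)$ minus a form of rank one.

The complex tangent space of $\{F=\re\xi\}$ projects isomorphically onto $\cb^n$. Hence the Levi form of this hypersurface has at least $n-1$ positive eigenvalues. It is the pull-back of the Levi form of $\pa D$ at $q$ by the submersion $(z,\xi)\mapsto z/\mu$. So $q$ is strictly pseudoconvex.

As $q$ is not hidden, $\mu_0\in\wh\Sigma(z_0)$. Therefore $\Psi(z_0)\ge\wh\Phi(z_0)\ge\Phi(z_0)$.
\end{proof}

The metric $\Phi$ need not be tight, since we have no information on it far from $\ol D$. The next proposition will allow us to cut it off.

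\begin{prop}\label{rank}
Assume that $D$ has no hidden point. There is $a_1\in(0,a_0/2)$ such that, at a point of $W=\{\Psi<\Phi\}\cap\{\Psi<a_1\}$, no lower test for $\Psi$ has a Levi form with $n-1$ positive eigenvalues.
\end{prop}

\begin{proof}
\emph{Choice of $a_1$.} Let $\Omega=\{\Psi<a_0/2\}$, and let $|z|^2\le R$ on $\Omega$. The function $\rho(z)=\max_{\wh\Sigma(z)}g_{\nu/2}$ is continuous and psh. By (\ref{size}) and (\ref{comp}), $c_1\Psi^{1/2}\le\rho\le C_1\Psi^{1/2}$ on $\Omega$. For $a>0$ put
$$f=\frac{R+4}{c_1}\sqrt a\,\rho+a(|z|^2-R-1).$$
This function is strictly psh. With $C_2=(R+4)C_1/c_1$ we have, in $\Omega$,
\begin{equation}\label{band}
\{a\le\Psi\le2a\}\subset\{f>\Psi\}\subset\{a/C_2^2\le\Psi\le C_2^2a\}.
\end{equation}
Fix $a$ with $C_2^2a<a_0/2$, and put $a_1=a/C_2^2$.

\emph{An auxiliary envelope.} Let $B_0\subset W$ be a closed ball and $\Omega'=\Omega\setminus B_0$. Let $U$ be the largest psh function on $\Omega'$ below $\min(\Phi,\Psi+a_0/2)$. Put
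$$h=U-\Psi\ge0,\qquad T=(dd^c\Psi)^{n-1},\qquad T'=\one_{\{h>0\}}T .$$
We are going to prove that
\begin{equation}\label{Tzero}
T'=0\quad\text{on }\Omega'\cap\{\Psi<a\}.
\end{equation}

By Lemma \ref{BT}, $\MA(U)$ is carried by the two contact sets. On $\{U=\Psi+a_0/2\}$ it is at most $\MA(\Psi)$. On $\{U=\Phi\}$ we have $\Phi<a_0$, so it is at most $\one_{\mathcal P}(dd^c\Phi)^n$. The latter equals $\one_{\mathcal P}\MA(\Psi)$ by Lemma \ref{levi}. Hence
$$dd^ch\wedge S=\MA(U)-\MA(\Psi)\le0,\qquad S=\sum_{j=0}^{n-1}(dd^cU)^j\wedge(dd^c\Psi)^{n-1-j}\ge T .$$
We now use Moser's logarithmic estimate. Multiply by $\chi^2/(h+\ep)$, where $\chi$ is a real test function on $\Omega'$, and integrate by parts. The Cauchy-Schwarz inequality gives
$$\int\chi^2\,\frac{dh\wedge d^ch\wedge T}{(h+\ep)^2}\le4\int d\chi\wedge d^c\chi\wedge S .$$
So the measure $dh\wedge d^ch\wedge T$ gives no mass to $\{h=0\}$, and $h^{-2}$ is locally integrable for it. Put $\theta_\ep=h/(h+\ep)$, which increases to $\one_{\{h>0\}}$ as $\ep\to0$. By dominated convergence,
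$$d\theta_\ep\wedge d^c\theta_\ep\wedge T=\frac{\ep^2}{(h+\ep)^4}\,dh\wedge d^ch\wedge T\longrightarrow0$$
locally in mass. By Cauchy-Schwarz again, $T'=\lim\theta_\ep T$ is closed. In the same way
$$\int\theta_\ep(\Psi\,dd^c\chi-\chi\,dd^c\Psi)\wedge T=-\int d\theta_\ep\wedge(\Psi\,d^c\chi-\chi\,d^c\Psi)\wedge T\longrightarrow0 .$$
This shows that $dd^c\Psi\wedge T'=\one_{\{h>0\}}\MA(\Psi)$. Since $\{h>0\}\subset\{\Psi<\Phi\}$, we get $dd^c\Psi\wedge T'=0$.

By (\ref{band}), the function $(f-\Psi)_+=\max(f,\Psi)-\Psi$ has compact support in $\Omega'$. Therefore
$$0=\int dd^c(f-\Psi)_+\wedge T'=\int dd^c\max(f,\Psi)\wedge T'\ge\int_{\{f>\Psi\}}dd^cf\wedge T' .$$
So $T'$ vanishes near $\{a\le\Psi\le2a\}$. Consequently $\one_{\{\Psi<a\}}T'$ is a closed positive current on $\cb^n\setminus B_0$ with bounded support. Integrate it against $dd^c(|z-z_0|^2-r^2)_+$, where $z_0$ is the center of $B_0$ and $r$ is any number greater than its radius. We find that it is zero, which proves (\ref{Tzero}).

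\emph{Conclusion.} Suppose that $\tau$ is a lower test for $\Psi$ at a point of $W$, and that its Levi form is positive on a complex hyperplane. Choose new unitary coordinates in which this point is $0$ and the hyperplane is $\{z_n=0\}$. Subtracting a small multiple of $|z|^2$, we may assume that $\tau\le\Psi-\delta|z|^2$ near $0$.

Take $B_0=\{\beta\le0\}\subset W$, where $\beta=|z|^2+2r\re z_n$ with $r>0$ small. For $\ep$ small and $K$ large, $\tau_1=\tau-\ep\beta+K\beta^2$ is strictly psh near $0$. Moreover $\tau_1\le\tau$ near $0$ outside $B_0$. Hence, for small $\ep'>0$, the function equal to $\max(\Psi,\tau_1+\ep')$ near $0$ and to $\Psi$ elsewhere is psh on $\Omega'$. It lies below $\min(\Phi,\Psi+a_0/2)$. It follows that $h>0$ on $B'\setminus B_0$ for some ball $B'\subset W$ centered at $0$.

By (\ref{Tzero}), $T=0$ on $G=B'\cap\{\re z_n>0\}$. Also $\MA(\Psi)=0$ on $G$. Expanding the product, we get
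$$\MA(\Psi+K|z_n-t|^2)=0\quad\text{on }G,\qquad K,t>0 .$$
Shrink $B'$ and fix $K_0$ so that $\tau_2=\tau+K_0|z_n|^2$ is strictly psh near $\ol{B'}$. For small $t>0$, the minimum of $\Psi-\tau_2$ on $\ol{B'}\cap\{z_n=t\}$ is attained only in $B'$. For large $K$, the function $\Psi+K|z_n-t|^2-\tau_2$ therefore attains its minimum over $\ol{B'}$ at a point of $G$. This gives a positive lower test for a psh function with vanishing Monge-Amp\`ere measure, a contradiction.
\end{proof}

\begin{cor}\label{weight}
If $D$ has no hidden point, there is a tight metric $\phi$ on $\oc(1)\to\pb^n$ such that $\phi=0$ on $\ol D$ and $\phi\ge c\min\big(1,(p-1)_+^\nu\big)$ on $\cb^n$, with $c>0$.
\end{cor}

\begin{proof}
Let $\gamma$ be an increasing diffeomorphism of $\mathbb R$ with $\gamma(s)\ge s$, $\gamma(0)>0$, and $\gamma(s)=s$ for $s\ge a_1/2$. Put $\phi=\min(\Phi,\gamma\circ\Psi)$ on $\cb^n$. Then $\Psi\le\phi$, with equality on $\{\Psi\ge a_1/2\}$. So $\phi$ is a continuous metric on $\oc(1)$. The stated bounds follow from (\ref{comp}).

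Let $\tau$ be a lower test for $\phi$ at a point $x$ where $\Psi(x)<a_1$, with $dd^c\tau(x)\ge\ep\omega$. Suppose that $\gamma(\Psi(x))<\Phi(x)$. Then $x\in W$, and $\gamma^{-1}\circ\tau$ is a lower test for $\Psi$ whose Levi form is positive on $\ker\pa\tau(x)$. This contradicts Proposition \ref{rank}. So $\phi(x)=\Phi(x)\le a_1$ and $dd^c\Phi(x)\ge\ep\omega$.

It follows that $X_\ep(\phi)\cap\{\Psi\le a_1/2\}$ lies in $\{\Phi\le a_1,\ dd^c\Phi\ge\ep\omega\}\subset\mathcal P$. On $\mathcal P$ we have $\phi=\Psi$ by Lemma \ref{levi}. We also have $\phi=\Psi$ on the open complement of $\{\Psi\le a_1/2\}$ in $\pb^n$. Thus $\phi$ is tight.
\end{proof}

\section{Hausdorff property for star-shaped domains}

We start with a necessary condition, obtained by the usual peak function argument. It does not require the domain to be star-shaped.

\begin{lem}\label{nec}
Let $G\subset\subset\cb^n$ be a domain with smooth boundary, and let $q\in\pa G$ be strictly pseudoconvex. Assume that one of the groups $H^{0,1}(G)$, $H^{0,1}_\infty(\ol G)$, $H^{0,1}_{L^2}(G)$ is Hausdorff. Then, for every compact set $K\subset G$, all points of $G$ close enough to $q$ lie outside the $\oc(G)$-hull of $K$.
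\end{lem}

\begin{proof}
Let $F$ be the Levi polynomial at $q$, so that $F(q)=0$ and $\re F\le-c|z-q|^2$ on $\ol G\cap B$ for a small ball $B$ centered at $q$. Let $\chi$ be a test function in $B$ equal to $1$ near $q$. Choose $\ep>0$ with $\re F\le-2\ep$ on $K\cap B$ and on $\ol G\cap\operatorname{supp}d\chi$. Put $u_j=\chi e^{j(F+\ep)}$.

Then $\opa u_j\to0$ in $\ci_{0,1}(\ol G)$. By the open mapping theorem there are functions $v_j$, tending to $0$ in the space under consideration, with $\opa v_j=\opa u_j$. By interior regularity, $v_j\to0$ uniformly on compact subsets of $G$. The holomorphic functions $u_j-v_j$ tend to $0$ on $K$. They tend to infinity at every point of $G$ where $\chi=1$ and $\re F>-\ep$.
\end{proof}

We return to the star-shaped domain $D$. Put $|u|_r=\sup_{r\ol D}|u|$ and $e_r(u)=\inf_Q|u-Q|_r$, where $Q$ ranges over the holomorphic polynomials.

\begin{prop}\label{estimate}
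Assume that $D$ has no hidden point. There are constants $C$, $M$, $d_0>0$ such that, for $0<d\le d_0$ and $u$ smooth near $(1+d)\ol D$,
$$e_1(u)\le Cd^{-M}|\opa u|_{1+d}.$$
\end{prop}

\begin{proof}
Let $\phi$ be given by Corollary \ref{weight}, and let $k$ be the integer part of $d^{-\nu-1}$. Take a cut-off function $0\le\chi\le1$, equal to $1$ on $(1+d/2)\ol D$ and supported in $(1+d)D$. We view $\chi u$ as a section of $\oc(k)$.

Consider a ball of radius $1/k$ in $\pb^n$, with $d$ small. If it meets $(1+d/4)\ol D$, it lies in a Euclidean ball of radius $O(1/k)$ whose double is contained in $(1+d/2)D$. Solving $\opa$ there, we get a holomorphic function within $C|\opa u|_{1+d}$ of $u$. The same bound holds for the metric $k\phi$, since $\phi\ge0$. If the ball does not meet $(1+d/4)\ol D$, then $|\chi u|_{k\phi}\le e^{-c/d}|u|_{1+d}$ on it, and we take the zero section.

As $\phi=0$ on $D$, Theorem \ref{key} gives a polynomial $Q$ with
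$$\|u-Q\|_{L^2(D)}\le Ck^{n+4}\big(|\opa u|_{1+d}+e^{-c/d}|u|_{1+d}\big).$$
We have the interior estimate $|v|_{1-d}\le C(d^{-n}\|v\|_{L^2(D)}+|\opa v|_1)$. We may also subtract any polynomial from $u$ beforehand. Hence, for some $M$,
$$e_{1-d}(u)\le Cd^{-M}\big(|\opa u|_{1+d}+e^{-c/d}e_{1+d}(u)\big).$$
By dilation, if $d_0$ is small and $1\le r<r'\le1+d_0$, then
$$e_r(u)\le C(r'-r)^{-M}|\opa u|_{r'}+2^{-M-1}e_{r'}(u).$$
Iterate this inequality along $r_j=1+d(1-2^{-j})$. The resulting series converges, and the remainder $2^{-j(M+1)}e_{r_j}(u)$ tends to $0$.
\end{proof}

\begin{lem}\label{solve}
Assume that $D$ has no hidden point. Let $0<d\le d_0$ and let $f$ be a smooth $\opa$-closed $(0,1)$-form near $(1+d)\ol D$. There is $u\in\ci(D)$ with $\opa u=f$ and $\sup_D|u|\le Cd^{-M}|f|_{1+d}$.
\end{lem}

\begin{proof}
We first show that $f$ is a uniform limit of exact forms on $K=(1+d)\ol D$. Let $\Lambda$ be a continuous linear functional on the continuous $(0,1)$-forms on $K$. Assume that it vanishes on $\opa v$ for every $v$ smooth near $K$. Write $f=\sum f_jd\bar z_j$ and $m_\mu(z)=\mu z$. For $\mu$ in a connected neighborhood of $[0,1]$ in $\cb$, the form $m_\mu^*f$ is defined near $K$. Since $\opa f=0$,
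$$\frac{\pa}{\pa\bar\mu}\,m_\mu^*f=\opa_z\Big(\sum_j\bar z_jf_j(\mu z)\Big).$$
So $\Lambda(m_\mu^*f)$ is holomorphic in $\mu$. It vanishes for small $\mu$ by the Dolbeault lemma, and hence $\Lambda(f)=0$. The Hahn-Banach theorem gives the approximation.

We can therefore write $f=\sum_j\opa u_j$ on $K$, with $\sum_j|\opa u_j|_{1+d}\le2|f|_{1+d}$. By Proposition \ref{estimate}, we may subtract a polynomial from each $u_j$ so that $\sum u_j$ converges uniformly on $\ol D$ with the required bound. The sum is smooth in $D$ by interior regularity.
\end{proof}

\begin{thm}\label{main}
Let $D\subset\subset\cb^n$, $n\ge2$, be a strictly star-shaped domain with smooth boundary.

(i) If $D$ has no hidden point, then $H^{0,1}(D)=0$ and $H^{0,1}_\infty(\ol D)=0$.

(ii) If $D$ has a hidden point, then none of the groups $H^{0,1}(D)$, $H^{0,1}_\infty(\ol D)$, $H^{0,1}_{L^2}(D)$ is Hausdorff.
\end{thm}

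\begin{proof}
A hidden point is interior to $r\wh K$ for some $r<1$. So (ii) follows from (\ref{hull}) and Lemma \ref{nec}.

Assume that there is no hidden point. Let $f$ be smooth and $\opa$-closed on $D$. By Lemma \ref{solve} and dilation, $f$ is exact on $rD$ for every $r<1$. Holomorphic functions on $rD$ are limits of polynomials, so the Mittag-Leffler argument gives $H^{0,1}(D)=0$.

Now let $f$ be smooth on $\cb^n$ and $\opa$-closed on $\ol D$. We solve on shrinking neighborhoods of $\ol D$, as Dufresnoy does in \cite{Du}. Take a rapidly decreasing continuous function $\varphi$ on $[1,\infty)$ with $\int\varphi=1$ and $\int t^j\varphi(t)\,dt=0$ for all $j\ge1$ (see \cite[Chapter VI]{St}). Put
$$f^d=\int_1^\infty\varphi(t)\,m^*_{e^{-dt}}f\,dt .$$
This form is $\opa$-closed on $e^dD$. By Taylor's formula, $f^d-f=O(d^N)$ in $\mathcal C^r(2\ol D)$ for all $r$ and $N$.

Let $d_j=2^{-j}d_0$. The form $f^{d_j}-f^{d_{j-1}}$ is closed on $e^{d_j}D$. By Lemma \ref{solve} and dilation, it equals $\opa u_j$ on $e^{d_j/2}D$, with $\sup|u_j|=O(d_j^N)$ for every $N$. The interior estimates for $\opa$ lose only powers of $d_j$, so $\sum_{j\ge1}u_j$ converges in $\ci(\ol D)$. Adding a solution for $f^{d_0}$, we obtain $u\in\ci(\ol D)$ with $\opa u=f$.
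\end{proof}

\begin{cor}\label{cousin}
For a strictly star-shaped domain $D$ with smooth boundary, the following are equivalent:

(i) $H^{0,1}(D)$ is Hausdorff;

(ii) $H^{0,1}_\infty(\ol D)$ is Hausdorff;

(iii) every additive Cousin problem on $D$ is solvable;

(iv) every strictly pseudoconvex point of $\pa D$ is a peak point for $\oc(D)\cap\mathcal C(\ol D)$;

(v) $D$ has no hidden point.
\end{cor}

\begin{proof}
By Theorem \ref{main}, conditions (i), (ii) and (v) are equivalent, and they imply (iii). Let $q$ be strictly pseudoconvex, and let $F$, $B$, $\chi$ be as in the proof of Lemma \ref{nec}.

If (v) holds, solve $\opa v=F^{-1}\opa\chi$ with $v\in\ci(\ol D)$. For a large constant $C$, the holomorphic function $g=\chi/F-v-C$ has $\re g\le-1$. Then $e^{1/g}$ peaks at $q$. So (v) implies (iv), and the converse follows from (\ref{hull}).

Finally, suppose that $\hat p(q)<r<1$. For small $t>0$, the hypersurface $Z=\{F+t=0\}\cap B\cap D$ is nonempty and close to $q$. So it lies in $r\wh D\setminus r\ol D$. Suppose that a meromorphic function on $D$ is holomorphic off $Z$ and has principal part $1/(F+t)$ along $Z$. Its restriction to $rD$ extends holomorphically to $r\wh D$. The two functions agree on the connected set $D\cap r\wh D$, which contains $Z$. This is absurd, so (iii) implies (v).
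\end{proof}

For $n=2$, condition (iii) is equivalent to pseudoconvexity \cite{BS}, and we recover the alternative of \cite{Tr,LS} for star-shaped domains.

The situation is different for $n\ge3$. Write $z=(z',z_n)$. Take a smoothly bounded convex domain containing $0$ whose boundary contains an open piece of $\{\re z_n=1\}$ around $(0,1)$. Replace this piece by
$$\re z_n=1-g(|z'|^2,\im z_n).$$
Here $g\ge0$ is smooth, is not identically zero, has small support and small $\mathcal C^1$ norm, and is nonincreasing in the first variable. The new domain $D$ is strictly star-shaped.

On the modified piece, the Levi form is nonpositive on the vectors $(v',0)$ with $v'\perp z'$, and there are nonzero such vectors since $n\ge3$. So every strictly pseudoconvex point of $D$ lies on the boundary of the convex domain, and none is hidden. Thus $H^{0,1}(D)=H^{0,1}_\infty(\ol D)=0$. But $D$ is not pseudoconvex, because some slice $\{z_n=\text{const}\}$ of $D$ has a compact hole.

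\section{Line bundles and circular domains}

Let $X$, $L$, $m$, $V$ be as in section 2, and let $\phi$ be any smooth metric on $L$. Put $X(0)=\{dd^c\phi>0\}$. Demailly's holomorphic Morse inequality \cite{De2} for sections reads
\begin{equation}\label{morse}
V\le\int_{X(0)}(dd^c\phi)^m .
\end{equation}
By \cite[Theorem 1.1]{Be1}, $V$ is the integral of $(dd^c\phi)^m$ over $X(0)\cap\{P\phi=\phi\}$. Since $X(0)\cap\{P\phi<\phi\}$ is open, equality holds in (\ref{morse}) if and only if $P\phi=\phi$ on $X(0)$.

Let $\lambda_1(k)$ be the smallest positive eigenvalue of $\opa^*\opa$ on the sections of $L^k$, for the metrics $k\phi$ and $\omega$.

\begin{thm}\label{gap}
There is $c>0$ such that the following holds for all large $k$.

(i) If (\ref{morse}) is an equality, then $\lambda_1(k)\ge c\,k^{-4m-6}$.

(ii) If (\ref{morse}) is strict, then $\lambda_1(k)\le e^{-ck}$.
\end{thm}

\begin{proof}
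(i) We have $X_\ep(\phi)\subset\{dd^c\phi\ge\ep\omega\}\subset X(0)$, so $\phi$ is tight with $\psi=P\phi$. Let $u$ be an eigensection of norm one for $\lambda=\lambda_1(k)$. We may assume that $\lambda\le1$. The form $\opa u$ is an eigenform of the Dolbeault Laplacian, of norm $\lambda^{1/2}$.

On balls of radius $O(1/k)$, after rescaling, the weight $k\phi$ is bounded with all its derivatives up to an additive constant. Elliptic estimates then give
$$|u|_{k\phi}\le Ck^m,\qquad|\opa u|_{k\phi}\le Ck^m\lambda^{1/2}.$$
Solving $\opa$ on such balls, we see that Theorem \ref{key} applies with $\delta=Ck^{m-1}\lambda^{1/2}$. As $u$ is orthogonal to $H^0(X,L^k)$,
$$1\le Ck^{m+4}\big(k^{m-1}\lambda^{1/2}+k^me^{-k}\big),$$
which proves (i).

(ii) Take $x\in X(0)$ with $P\phi(x)<\phi(x)$. Choose a ball $B$ centered at $x$ and a frame $e$ such that $c|z|^2\le\phi\le C|z|^2$ and $\phi-P\phi\ge c$ on $B$. Let $\chi$ be a test function in $B$ equal to $1$ near $x$, and put $u=\chi e^{\otimes k}$. Then $\|u\|_{k\phi}\ge ck^{-m/2}$, while $\|\opa u\|_{k\phi}$ is exponentially small.

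A holomorphic section $h$ of norm one satisfies $|h|_{k\phi}\le Ck^m$ on $X$. By the definition of $P\phi$, it then satisfies $|h|_{k\phi}\le Ck^me^{-ck/2}$ on $B$. So the projection of $u$ on $H^0(X,L^k)$ is exponentially small, and the min-max principle gives (ii).
\end{proof}

Assertion (ii) is essentially known: Berman \cite{Be2} counts the exponentially small eigenvalues to leading order $k^m$. See also \cite{SV,HSV} for finer results on curves. Such counts do not exclude $o(k^m)$ small eigenvalues when (\ref{morse}) is an equality, and this is what (i) does. For $m=1$, equality means that $dd^c\phi\ge0$. For $m\ge2$ the curvature may be negative definite on an open set. For instance, take a smooth psh metric on $\oc(1)\to\pb^m$ which vanishes on a ball of $\cb^m$, and add a radially nonincreasing bump supported in this ball.

Finally, let $D=\{p<1\}$ be strictly star-shaped and circular, that is, $p(\mu z)=|\mu|p(z)$ for $\mu\in\cb$. Then $\phi=\log p^2$ is a smooth metric on $\oc(1)\to\pb^{n-1}$. The strictly pseudoconvex points of $\pa D$ are those lying over $X(0)$.

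Moreover $P\phi=\log\hat p^2$. Indeed $\log\hat p^2$ is psh because $\wh D$ is pseudoconvex, and it is at most $\phi$. Conversely, $P\phi$ lifts to a psh function on $\cb^n$ which is nonpositive on $\ol D$, hence on $\wh K$. Theorem \ref{main} now gives the following analogue of the Chern-Lashof characterization of tightness by total curvature.

\begin{cor}
Let $D=\{p<1\}\subset\subset\cb^n$ be a strictly star-shaped circular domain with smooth boundary, and put
$$\mathcal K(D)=\int_{X(0)}(dd^c\log p^2)^{n-1},\qquad X(0)\subset\pb^{n-1}.$$
Then $\mathcal K(D)\ge1$. If $\mathcal K(D)=1$, then $H^{0,1}(D)=H^{0,1}_\infty(\ol D)=0$. If $\mathcal K(D)>1$, then none of $H^{0,1}(D)$, $H^{0,1}_\infty(\ol D)$, $H^{0,1}_{L^2}(D)$ is Hausdorff.
\end{cor}

\end{document}
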